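\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\df}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\MCP}{\mathsf{MCP}}
\newcommand{\CDc}{\mathsf{CD}}
\newcommand{\ND}{\mathsf{ND}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\interior}{int}

\begin{document}

\title[Measure contraction in sub-Finsler geometry]{Measure contraction in sub-Finsler geometry: a characterization for polyhedral norms and failure at vertices}
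\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Measure contraction property, sub-Finsler, polyhedral norms, Carnot groups}

\begin{abstract}
We determine when a sub-Finsler manifold with polyhedral norms satisfies the measure contraction property near a regular point, for some measure and some curvature and dimension parameters. This happens if and only if the structure is Finsler and the one-forms that define the facets of the unit ball are closed. Consequently, a Lie group with a left-invariant polyhedral metric has the measure contraction property only if it is abelian. For general norms, we show that the property fails as soon as the unit ball has one vertex outside the kernel of the Levi form. There is no restriction on the rank, the step, or the abnormal geodesics.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The measure contraction property $\MCP(K,N)$ of Ohta and Sturm \cite{Oh07,St06} is a synthetic lower bound on Ricci curvature. It limits the rate at which a set loses measure when it is contracted to a point along geodesics. It follows from the curvature-dimension condition $\CDc(K,N)$, see \cite{Ra12}, and the two conditions behave very differently in Carnot--Carath\'eodory geometry. Magnabosco and Rossi \cite{MR26} have recently proved that no non-abelian sub-Finsler Carnot group satisfies $\CDc(K,N)$ with its Haar measure. In contrast, $\MCP(0,N)$ holds for some $N$ in the sub-Riemannian Heisenberg groups \cite{Ju09} and in all sub-Riemannian Carnot groups of step two \cite{BaRi20}, although it can fail in higher step \cite{BoRi25}.

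This leaves the problem of deciding which sub-Finsler structures have the measure contraction property. For non-smooth norms, the results known to us concern the three-dimensional Heisenberg group. There, Borza and Tashiro \cite{BT23} treated the $\ell^p$ norms, and the property was then shown to fail for every norm that is not $C^1$ or not strongly convex \cite{MR23,BMRT24}. These works use an explicit description of the geodesics, which is not available in general.

In this article, we solve the local problem for polyhedral norms at regular points, in every dimension, rank and step, and including the Finsler case. We call a sub-Finsler manifold $(M,\Delta,\|\cdot\|)$ \emph{polyhedral} if, locally, its unit ball is the convex hull of finitely many smooth vector fields. A point is \emph{regular} if the growth vector of $\Delta$ and the combinatorial type of the unit ball are constant near it, see Definition~\ref{def:regular}. Regular points form an open dense set. If $\Delta=TM$, then near a regular point each facet of the unit ball lies in a hyperplane $\{p=1\}$, where $p$ is a smooth one-form. We call these the \emph{facet forms}. Throughout, a \emph{reference measure} is a Radon measure with full support, $K\in\R$, and $N\in(1,\infty)$.

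\begin{theorem}\label{thm:main}
Let $o$ be a regular point of a polyhedral sub-Finsler manifold $(M,\Delta,\|\cdot\|)$ of dimension $n$. The following are equivalent.
\begin{itemize}
\item[i.] For some reference measure and some $K$ and $N$, the property $\MCP(K,N)$ holds on a neighborhood of $o$.
\item[ii.] We have $\Delta=TM$, and all facet forms are closed near $o$.
\item[iii.] For every smooth positive measure and every $N>n$, the property $\MCP(0,N)$ holds on a neighborhood of $o$.
\end{itemize}
\end{theorem}

We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof-main}. Recall that a compact Riemannian manifold always satisfies $\MCP(K,N)$ for suitable $K$ and $N$. For polyhedral norms, any lower curvature bound, however negative, is very restrictive.

\begin{corollary}\label{cor:Lie}
Let $G$ be a connected Lie group with a left-invariant polyhedral Finsler or sub-Finsler metric. Then $G$ satisfies $\MCP(K,N)$ for some reference measure and some $K$ and $N$ if and only if $G$ is abelian. The same is true for $\CDc(K,N)$.
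\end{corollary}

By Pansu's theorem \cite{Pa83}, the asymptotic cone of a finitely generated nilpotent group with a word metric is a Carnot group with a polyhedral norm. Hence such a cone has the measure contraction property exactly when the group is virtually abelian.

\begin{corollary}\label{cor:torus}
Let $M$ be a compact polyhedral sub-Finsler manifold all of whose points are regular. If $M$ satisfies $\MCP(K,N)$ for some reference measure and some $K$ and $N$, then a finite cover of $M$ is diffeomorphic to a torus.
\end{corollary}

The part of Theorem~\ref{thm:main} that forces $\Delta=TM$ needs only one corner of the unit ball. A unit vector $Y$ of a normed space $V$ is a \emph{vertex} if the convex set
\begin{equation}\label{eq:subdiff}
\partial_Y\|\cdot\|:=\{q\in V^*: q(Y)=1,\ q\le\|\cdot\|\}
\end{equation}
has dimension $\dim V-1$. The \emph{Levi form} at $o$ is the skew-symmetric map $\mathcal L_o:\Delta_o\times\Delta_o\to T_oM/\Delta_o$ induced by the Lie bracket.

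\begin{theorem}\label{thm:vertex}
Let $o$ be an equiregular point of a sub-Finsler manifold with an arbitrary continuous norm. Assume that the norm at $o$ has a vertex $Y$ with $\mathcal L_o(Y,\cdot)\neq0$. Then $\MCP(K,N)$ fails on every neighborhood of $o$, for every reference measure and all $K$ and $N$.
\end{theorem}

We prove Theorem~\ref{thm:vertex} in Section~\ref{sec:proof-vertex}. In a Carnot group, the hypothesis says that the vertex is not central. It cannot be dropped, see Section~\ref{sec:ex-central}. The proof also shows that failure is the typical behavior.

\begin{corollary}\label{cor:generic}
Let $G$ be a non-abelian Carnot group. The norms on its first layer for which $G$ satisfies $\MCP(K,N)$, for some reference measure and some $K$ and $N$, form a meagre subset of the space of all norms.
\end{corollary}

The three corollaries are proved in Section~\ref{sec:corollaries}.

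\subsection{The main ideas}
In both theorems we exhibit sets of endpoints whose geodesics from a given point are squeezed, at an intermediate time, near a hypersurface. No classification of geodesics is needed.

For Theorem~\ref{thm:vertex}, consider geodesics that run close to the direction $Y$. Moving sideways has a cost that is linear in the displacement. To sweep out area efficiently, a geodesic must therefore make the relevant sideways moves at its two ends, and this imposes one equation on its midpoint. We carry this out in groups of corank one. Passing to such quotients is the strategy of \cite{MR26} for $\CDc(0,N)$, and quotients are used for $\MCP$ in \cite{BoRi25}. We need a version that allows branching and arbitrary measures, and we prove it for a weaker inequality in which constants may be lost.

For the Finsler case of Theorem~\ref{thm:main}, all curves with given endpoints and velocity in one facet have the same length to first order. If the facet form $p$ is not closed, the tie is broken at second order by the flux of $\df p$. The minimizers of the flux are governed by a Lipschitz curve of covectors, so their velocities stay in a proper subspace for a definite time. This last step adapts the face stability argument of Le Donne, Nicolussi Golo and Paddeu \cite[Theorem~1.2]{LNP25}.

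\subsection{Outline of the paper}
Section~\ref{sec:prelim} recalls the measure contraction property and introduces the weaker inequality. In Section~\ref{sec:subFinsler} we transfer this inequality from a manifold to its tangent group, then to the Haar measure, and then to quotients. Section~\ref{sec:vertex} treats vertices and Section~\ref{sec:poly} treats polyhedral norms. Each of the last two sections ends with an example.

\section{Preliminaries on measure contraction}\label{sec:prelim}

In this section, $(X,d)$ is a proper geodesic metric space and $\m$ is a Radon measure on it. Geodesics are length-minimizing and have constant speed. For $x\in X$, a compact set $A\subseteq X$ and $t\in[0,1]$, let $Z_t(x,A)$ be the compact set of all points $\gamma(t)$, where $\gamma:[0,1]\to X$ is a geodesic from $x$ to a point of $A$.

Let $s$ solve $s''+\frac{K}{N-1}s=0$ with $s(0)=0$ and $s'(0)=1$. Set $\tau_t(\ell):=t\,(s(t\ell)/s(\ell))^{N-1}$, extended by continuity to $\ell=0$. For $K=0$, this is $t^N$.

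\begin{definition}[\cite{Oh07}]
The property $\MCP(K,N)$ \emph{holds on} an open set $U\subseteq X$ if the following is true. Let $x\in U$ and let $A\subseteq U$ be a Borel set with $0<\m(A)<\infty$, contained in $B(x,\pi\sqrt{(N-1)/K})$ if $K>0$. Then there is a probability measure $\Pi$ on the geodesics $\gamma:[0,1]\to X$ starting at $x$, under which $\gamma(1)$ has law $\m|_A/\m(A)$, and such that
\begin{equation}\label{eq:MCP}
\m(E)\ge \m(A)\int_{\{\gamma(t)\in E\}}\tau_t\big(d(x,\gamma(1))\big)\,\df\Pi(\gamma)
\end{equation}
for all Borel sets $E$ and all $t\in[0,1]$. The space \emph{satisfies} $\MCP(K,N)$ if this holds with $U=X$.
\end{definition}

Our negative results use only the next consequence. It is a variant of the non-degeneracy condition of Cavalletti and Huesmann \cite{CH15}.

\begin{definition}
Let $c>0$. The measure $\m$ satisfies $\ND(c)$ on an open set $U$ if
\[
\m(Z_{1/2}(x,A))\ge c\,\m(A)\qquad\text{for all $x\in U$ and all compact $A\subseteq U$.}
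\]
\end{definition}

If $\MCP(K,N)$ holds near a point, then $\ND(2^{-N-1})$ holds on a smaller neighborhood. Indeed, take $E=Z_{1/2}(x,A)$ in \eqref{eq:MCP} and note that $\tau_{1/2}(\ell)\to2^{-N}$ as $\ell\to0$.

Assume $\ND(c)$ on $U$. Taking for $A$ a closed ball gives the doubling inequality
\begin{equation}\label{eq:doubling}
\m(\bar B(x,r))\ge c\,\m(\bar B(x,2r))\qquad\text{if }\bar B(x,2r)\subseteq U.
\end{equation}
Since $Z_{1/2}(x,Z_t(x,A))\subseteq Z_{t/2}(x,A)$, we also have, for every $k\ge1$,
\begin{equation}\label{eq:iterate}
\m(Z_{2^{-k}}(x,A))\ge c^k\,\m(A)\qquad\text{if }A\subseteq\bar B(x,r)\subseteq U.
\end{equation}

We pass these inequalities to limits with the following fact. Weak convergence is tested against compactly supported continuous functions.

\begin{lemma}\label{lem:limit}
In a proper metric space, let $\nu_j\to\nu$ be weakly convergent Radon measures. Let $E_j$ be compact subsets of a fixed bounded set. Let $E$ be a closed set that contains all limit points of all sequences $y_j\in E_j$. Then $\limsup_j\nu_j(E_j)\le\nu(E)$.
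\end{lemma}

\begin{proof}
We may assume that $E$ is compact. For $\delta>0$, the closed $\delta$-neighborhood $E^\delta$ is compact and contains $E_j$ for large $j$. Hence $\limsup_j\nu_j(E_j)\le\nu(E^\delta)$. Let $\delta\to0$.
\end{proof}

\section{Sub-Finsler manifolds and Carnot groups}\label{sec:subFinsler}

In this section, we fix the terminology and show that the condition $\ND$ passes from a sub-Finsler manifold to the quotients of its tangent groups. A general reference is \cite{LD25}.

\subsection{Tangent groups}
A \emph{sub-Finsler manifold} is a connected smooth manifold $M$ without boundary, with a smooth bracket-generating subbundle $\Delta\subseteq TM$ and a norm $\|\cdot\|_x$ on $\Delta_x$ that depends continuously on $x$. The distance $d$ is the infimum of the lengths of curves tangent to $\Delta$. We always assume that $d$ is complete, so that $(M,d)$ is proper and geodesic. Let $\Delta^j_x$ be the span at $x$ of the brackets of at most $j$ sections of $\Delta$. A point is \emph{equiregular} if the dimensions of all the spaces $\Delta^j_x$ are constant near it.

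A \emph{Carnot group} is a simply connected Lie group $G$ with a stratified Lie algebra $\g=V_1\oplus\dots\oplus V_s$. A norm on $V_1$ makes it a left-invariant sub-Finsler manifold. We write $|x|:=d(1,x)$ and $\bar B(r):=\bar B(1,r)$. The Haar measure $\vol$ is invariant under left translations, right translations and inversion.

We use the sub-Finsler version of Mitchell's theorem.

\begin{theorem}[\cite{Mi85,ALN23}]\label{thm:Mitchell}
Let $o$ be an equiregular point of a sub-Finsler manifold. As $\eps\to0$, the spaces $(M,\eps^{-1}d,o)$ converge in the pointed Gromov--Hausdorff sense to a Carnot group. Its layers are $V_j=\Delta_o^j/\Delta_o^{j-1}$, with $\Delta^0_o=0$, its bracket is induced by that of vector fields, and its norm is $\|\cdot\|_o$.
\end{theorem}

\begin{proposition}\label{prop:tangent}
Assume that a reference measure $\m$ satisfies $\ND(c)$ on a neighborhood of an equiregular point $o$. Let $G$ be the tangent Carnot group at $o$. Then $\vol$ satisfies $\ND(c^3)$ on $G$.
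\end{proposition}

\begin{proof}
We first find some measure on $G$ with $\ND(c)$. Take $\eps_j\to0$, and realize the convergence of $M_j:=(M,\eps_j^{-1}d)$ to $G$ inside one proper metric space. By \eqref{eq:doubling}, the measures $\nu_j:=\m/\m(\bar B(o,\eps_j))$ on $M_j$ have a subsequence that converges weakly to a nonzero Radon measure $\nu$ on $G$.

Let $x\in G$, let $A\subseteq G$ be compact, and let $A^\delta$ be its closed $\delta$-neighborhood in the ambient space. Choose $x_j\in M_j$ with $x_j\to x$. For large $j$,
\[
\nu_j(Z_{1/2}(x_j,A^\delta\cap M_j))\ge c\,\nu_j(A^\delta).
\]
Limits of midpoints are midpoints, and $\liminf_j\nu_j(A^\delta)\ge\nu(A)$. So Lemma~\ref{lem:limit} gives $\nu(Z_{1/2}(x,A^\delta\cap G))\ge c\,\nu(A)$. Letting $\delta\to0$, we see that $\nu$ satisfies $\ND(c)$ on $G$. By \eqref{eq:doubling}, it gives positive mass to every ball.

We now average over translations. Let $A\subseteq\bar B(L)$ be compact and $Z:=Z_{1/2}(1,A)$. Then $\nu(xZ)\ge c\,\nu(xA)$ for all $x\in G$. For a compact set $E\subseteq\bar B(L)$, Fubini's theorem gives
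\[
\int_{\bar B(2L)}\nu(xE)\,\df x=\int_G\vol\big(\bar B(2L)\cap yE^{-1}\big)\,\df\nu(y).
\]
The integrand on the right is at most $\vol(E)$. It equals $\vol(E)$ if $|y|\le L$, and it vanishes if $|y|>3L$. Applying this to $E=Z$ and $E=A$, we get
\[
\nu(\bar B(3L))\vol(Z)\ge c\,\nu(\bar B(L))\vol(A).
\]
By \eqref{eq:doubling}, we have $\nu(\bar B(L))\ge c^2\nu(\bar B(3L))$. Hence $\vol(Z)\ge c^3\vol(A)$, and left invariance concludes the proof.
\end{proof}

\subsection{Quotients}
Let $H\subseteq[G,G]$ be a connected normal subgroup of a Carnot group $G$, invariant under the dilations. Then $G/H$ is a Carnot group with the same first layer, and we give it the same norm. Since horizontal curves project and lift with the same length, the projection $\pi:G\to G/H$ satisfies
\[
|\bar x|=\min\{|x|:\pi(x)=\bar x\},\qquad \bar x\in G/H.
\]
We call a minimizer a \emph{minimal lift} of $\bar x$.

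\begin{proposition}\label{prop:quotient}
If $\vol$ satisfies $\ND(c)$ on $G$, then the Haar measure of $G/H$ satisfies $\ND(c')$ on $G/H$ for some $c'>0$.
\end{proposition}

\begin{proof}
Each coset $xH$ carries the left translate of the Haar measure of $H$. These measures disintegrate $\vol$ over the Haar measure of $G/H$. Right translations preserve them, because conjugation acts unipotently on the Lie algebra of $H$.

For $r>0$, let $E_r:=\{x\in G:|x|\le|\pi(x)|+r\}$, and let $\phi_r(\bar x)$ be the measure of $E_r\cap\pi^{-1}(\bar x)$. The function $\phi_r$ is Borel and locally bounded, and it is nondecreasing in $r$. If $x$ is a minimal lift, then $x(H\cap\bar B(r))\subseteq E_r$. Thus $\phi_r\ge a r^Q$, where $a>0$ and $Q$ is the homogeneous dimension of $H$.

Fix a compact set $A\subseteq G/H$ of positive measure. Uniformly on $A$,
\[
\sum_{j=1}^J\log_2\frac{\phi_{2^{1-j}}}{\phi_{2^{-j}}}\le QJ+O(1),
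\]
and the terms are nonnegative. So there are arbitrarily small $r$ for which the mean of $\log_2(\phi_{2r}/\phi_r)$ over $A$ is at most $Q+1$. Fix such an $r$ and set $C:=4^{Q+1}$. By Markov's inequality, the set
\[
A_r:=\{\bar x\in A:\phi_{2r}(\bar x)\le C\phi_r(\bar x)\}
\]
has at least half the measure of $A$. Consider the compact set of approximate midpoints
\[
Z^r:=\Big\{\bar y:\ \max\{|\bar y|,d(\bar y,\bar x)\}\le\tfrac12(|\bar x|+r)\text{ for some }\bar x\in A\Big\}.
\]

Let $s>0$ and let $B\subseteq A_r\cap\{\phi_r\le s\}$ be compact. Let $y$ be a midpoint of $1$ and $x\in E_r\cap\pi^{-1}(B)$, and write $\bar x=\pi(x)$ and $\bar y=\pi(y)$. We claim that
\begin{equation}\label{eq:claim}
\bar y\in Z^r,\qquad y\in E_r,\qquad \phi_r(\bar y)\le Cs.
\end{equation}
The first assertion holds because $\pi$ is $1$-Lipschitz. The second follows from
\[
|\bar y|\ge|\bar x|-d(\bar y,\bar x)\ge|x|-r-|x|/2=|y|-r.
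\]
For the third, let $g$ be a minimal lift of $\bar y^{-1}\bar x$. Every $y'\in E_r\cap\pi^{-1}(\bar y)$ satisfies
\[
|y'g|\le|\bar y|+r+d(\bar y,\bar x)\le|\bar x|+2r.
\]
So right translation by $g$ maps $E_r\cap\pi^{-1}(\bar y)$ into $E_{2r}\cap\pi^{-1}(\bar x)$. Therefore $\phi_r(\bar y)\le\phi_{2r}(\bar x)\le Cs$, which proves \eqref{eq:claim}.

Apply $\ND(c)$ to the compact set $E_r\cap\pi^{-1}(B)$ and take the supremum over $B$. By \eqref{eq:claim},
\[
\int_{Z^r\cap\{\phi_r\le Cs\}}\phi_r\ \ge\ c\int_{A_r\cap\{\phi_r\le s\}}\phi_r .
\]
Integrating against $s^{-2}\,\df s$ over $(0,\infty)$ gives $C\vol(Z^r)\ge c\vol(A_r)\ge\frac c2\vol(A)$. The sets $Z^r$ decrease to $Z_{1/2}(1,A)$ as $r\to0$. Hence we may take $c'=c/(2C)$.
\end{proof}

\section{Failure of measure contraction at vertices}\label{sec:vertex}

In this section, we prove Theorem~\ref{thm:vertex}. We start with Carnot groups of corank one.

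\subsection{Groups of corank one}
Let $V$ be a finite-dimensional normed space and $\omega\ne0$ a skew-symmetric form on $V$, possibly degenerate. Let $G_\omega:=V\times\R$ be the Carnot group with product
\[
(w,z)(w',z')=\big(w+w',\,z+z'+\tfrac12\omega(w,w')\big).
\]
A curve is horizontal if $\dot z=\frac12\omega(w,\dot w)$, and its length is $\int\|\dot w\|$.

\begin{proposition}\label{prop:corank-one}
If $V$ has a vertex $Y$ with $\omega(Y,\cdot)\neq0$, then $\vol$ does not satisfy $\ND(c)$ on $G_\omega$ for any $c>0$.
\end{proposition}

\begin{proof}
\emph{Step 1: coordinates.}
Choose $p$ in the relative interior of the set \eqref{eq:subdiff}. Let $W:=\ker p$, with an auxiliary Euclidean norm $|\cdot|$. The restrictions to $W$ of the elements of $\partial_Y\|\cdot\|$ form a compact convex set $F\subseteq W^*$ with $0$ in its interior. Its support function $S(\eta):=\max_{q\in F}q(\eta)$ satisfies
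\begin{equation}\label{eq:S}
S(\eta)\ge\kappa|\eta|,\qquad \|\xi Y+\eta\|\ge\xi+S(\eta),\qquad \|Y+\eta\|=1+S(\eta)+o(|\eta|),
\end{equation}
for some $\kappa>0$ and all $\xi\in\R$, $\eta\in W$. The last relation is the formula for the directional derivative of a convex function.

Set $\theta:=\omega(Y,\cdot)|_W\neq0$. Write $w=\xi Y+\eta$ and $\zeta:=\frac12\xi\theta(\eta)-z$. In the coordinates $(\xi,\eta,\zeta)$, the Haar measure is the Lebesgue measure, and a curve is horizontal if and only if
\begin{equation}\label{eq:horizontal}
\dot\zeta=\dot\xi\,\theta(\eta)-\tfrac12\omega(\eta,\dot\eta).
\end{equation}
We test $\ND(c)$ on the compact sets
\[
A_\eps:=\Big\{(x,\eps b,\eps k):\ x,k\in[1,2],\ b\in W,\ S(b)\le\frac{\kappa}{4|\theta|}\Big\}.
\]
Their volume is a positive constant times $\eps^{\dim W+1}$. All error terms below refer to $\eps\to0$ and are uniform in $(x,b,k)$ and in the choice of geodesic.

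\emph{Step 2: a convex problem.}
Given $(x,b,k)$ as above, let
\[
e:=\min\{S(a)+S(b-a):\ a\in W,\ x\theta(a)=k\},
\]
and let $a$ be a minimizer. Both $e$ and $a$ are uniformly bounded. By the multiplier rule for convex functions, there are $q^-,q^+\in F$ and $\mu\in\R$ with
\[
q^-(a)=S(a),\qquad q^+(b-a)=S(b-a),\qquad q^--q^+=\mu\theta.
\]
In particular, $\mu$ is uniformly bounded and
\begin{equation}\label{eq:dual}
e=q^+(b)+\mu k/x.
\end{equation}
We have $e\ge\kappa|a|\ge\kappa k/(x|\theta|)$, whereas $q^+(b)\le S(b)\le\kappa k/(2x|\theta|)$. Hence
\begin{equation}\label{eq:mu}
\mu\ge\kappa/(2|\theta|).
\end{equation}

\emph{Step 3: an upper bound on the distance.}
Let $a'\in W$. Consider the horizontal curve on $[0,x]$ that starts at the identity, has $\xi(t)=t$, and has the following piecewise affine component $\eta$. It goes from $0$ to $\eps a'$ during $[0,\sqrt\eps]$, stays constant until time $x-\sqrt\eps$, and then goes to $\eps b$. By \eqref{eq:horizontal}, its final value of $\zeta/\eps$ is
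\[
(x-\sqrt\eps)\,\theta(a')+\tfrac12\sqrt\eps\,\theta(b)-\tfrac12\eps\,\omega(a',b).
\]
This expression is affine in $a'$, and it equals $k$ for some $a'=a+O(\sqrt\eps)$. By the last relation in \eqref{eq:S}, the curve has length $x+\eps\,(S(a')+S(b-a'))+o(\eps)$. So the distance $L$ from the identity to $(x,\eps b,\eps k)$ satisfies
\begin{equation}\label{eq:upper}
L\le x+\eps e+o(\eps).
\end{equation}

\emph{Step 4: midpoints.}
Let $t\mapsto(\xi(t),\eps h(t),\zeta(t))$, $t\in[0,L]$, be any unit-speed geodesic from the identity to $(x,\eps b,\eps k)$. By \eqref{eq:S}, we have $1-\dot\xi\ge\eps S(\dot h)\ge0$. With \eqref{eq:upper}, this gives
\begin{equation}\label{eq:bounds}
\int_0^L|1-\dot\xi|\,\df t=L-x=O(\eps),\qquad \int_0^LS(\dot h)\,\df t\le e+o(1).
\end{equation}
In particular, $h$ and its total variation are uniformly bounded. Then \eqref{eq:horizontal} yields
\begin{equation}\label{eq:zeta}
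\frac{\zeta(t)}{\eps}=\int_0^t\theta(h(s))\,\df s+O(\eps),\qquad t\in[0,L].
\end{equation}

The covectors $q_t:=q^--\frac tL\mu\theta$, for $t\in[0,L]$, run from $q^-$ to $q^+$ and so belong to $F$. Integrating by parts and using \eqref{eq:zeta} and \eqref{eq:dual}, we find
\begin{equation}\label{eq:calibration}
\int_0^Lq_t(\dot h)\,\df t=q^+(b)+\frac\mu L\int_0^L\theta(h)\,\df t=e+O(\eps).
\end{equation}
We have $S(\dot h)\ge q_t(\dot h)$ on $[0,L]$. For $t\le L/2$, both covectors $q_t\pm\frac tL\mu\theta$ belong to $F$, so that
\[
S(\dot h)\ge q_t(\dot h)+\frac{\mu t}{L}\,|\theta(\dot h)|.
\]
Comparing \eqref{eq:bounds} with \eqref{eq:calibration} and using \eqref{eq:mu}, we get $\int_0^{L/2}t\,|\theta(\dot h)|\,\df t=o(1)$. Consequently,
\[
\frac L2\,\theta(h(L/2))-\int_0^{L/2}\theta(h)\,\df t=\int_0^{L/2}t\,\theta(\dot h)\,\df t=o(1).
\]
Recall \eqref{eq:zeta}, and note that $\xi(L/2)=L/2+O(\eps)$. We have shown that every point $(\xi,\eta,\zeta)$ of $Z_{1/2}(1,A_\eps)$ satisfies
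\[
\xi=O(1),\qquad \eta=O(\eps),\qquad \zeta-\xi\theta(\eta)=o(\eps).
\]
Therefore $\vol(Z_{1/2}(1,A_\eps))=o(\eps^{\dim W+1})=o(\vol(A_\eps))$.
\end{proof}

\subsection{The general case}\label{sec:proof-vertex}

\begin{proof}[Proof of Theorem~\ref{thm:vertex}]
We show that no reference measure satisfies $\ND(c)$ near $o$, for any $c>0$. Suppose otherwise. By Proposition~\ref{prop:tangent}, the Haar measure of the tangent group $G$ satisfies $\ND(c^3)$. The bracket $V_1\times V_1\to V_2$ is the Levi form at $o$. So there is $\lambda\in V_2^*$ such that the form $\omega:=\lambda([\cdot,\cdot])$ on $V_1$ satisfies $\omega(Y,\cdot)\ne0$. Let
\[
H:=\exp(\ker\lambda\oplus V_3\oplus\dots\oplus V_s).
\]
Then $G/H$ is $G_\omega$, with the norm $\|\cdot\|_o$. Propositions~\ref{prop:quotient} and~\ref{prop:corank-one} give a contradiction.
\end{proof}

\subsection{Example: a central vertex}\label{sec:ex-central}
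Let $\mathbb H$ be the three-dimensional Heisenberg group. On the first layer $\R^2\times\R$ of $\mathbb H\times\R$, take the norm $|v|+|s|$, where $|v|$ is Euclidean. The central vector $(0,1)$ is a vertex. The distance is the sum of the distances of the factors, so a pair of geodesics of the factors is a geodesic. Since $\mathbb H$ satisfies $\MCP(0,5)$ by \cite{Ju09}, contracting both factors at once shows that $\mathbb H\times\R$ satisfies $\MCP(0,6)$.

\section{Sub-Finsler manifolds with polyhedral norms}\label{sec:poly}

In this section, we prove Theorem~\ref{thm:main} and the corollaries.

\subsection{Regular points}

\begin{definition}\label{def:regular}
A sub-Finsler manifold is \emph{polyhedral} if near each point there are smooth sections $X_1,\dots,X_k$ of $\Delta$ such that the unit ball $P_x$ is the convex hull of $X_1(x),\dots,X_k(x)$. An equiregular point $o$ is \emph{regular} if the sections can be chosen so that the family of sets $\{i:X_i(x)\in\Psi\}$, where $\Psi$ ranges over the faces of $P_x$, is the same for all $x$ near $o$.
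\end{definition}

Regular points form an open dense set. Indeed, equiregular points do. In a local frame of $\Delta$, the above family is determined by the signs of the maximal minors of the matrix with columns $(1,X_i(x))$. The sign of a continuous function, with values in $\{-1,0,1\}$, is locally constant on an open dense set.

Suppose that $o$ is regular and $\Delta=TM$. We use the index sets to identify the faces of $P_x$ for $x$ near $o$. Each facet $\Phi$ contains $n$ linearly independent vectors $X_i(x)$. So there is a unique one-form $p_\Phi$ equal to $1$ on $\Phi$, and it is smooth. These are the facet forms, and $\|\cdot\|=\max_\Phi p_\Phi$ near $o$.

\subsection{A variational problem in a facet}
Let $p_0$ be a nonzero linear form on $\R^n$, and let $\Phi$ be an $(n-1)$-dimensional convex polytope in $\{p_0=1\}$. Let $C$ be the cone over $\Phi$, and let $\omega\neq0$ be a skew-symmetric form on $\R^n$. For a Lipschitz curve $\sigma:[0,1]\to\R^n$ with $\sigma(0)=0$, set
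\[
J(\sigma):=\int_0^1\omega(\sigma,\dot\sigma)\,\df t.
\]
This functional is invariant under increasing reparametrizations. It is continuous along uniformly convergent sequences with bounded Lipschitz constants.

Given $a\in\interior C$, we call $\sigma$ \emph{admissible for $a$} if $\sigma(1)=a$ and $\dot\sigma\in p_0(a)\Phi$ almost everywhere. We call it \emph{optimal} if it minimizes $J$ among these curves. Let $\mathcal N$ be the union of the finitely many proper linear subspaces of $\R^n$ that are spanned by vertices of $\Phi$.

\begin{lemma}\label{lem:facet}
Let $A\subseteq\interior C\setminus\ker\omega$ be compact. There is $t_0>0$ such that $\sigma([0,t_0])\subseteq\mathcal N$ for every optimal curve $\sigma$ ending in $A$.
\end{lemma}

\begin{proof}
Let $\sigma$ be optimal for $a\in A$. Write $T:=p_0(a)$ and $u:=\dot\sigma$.

Choose $\rho>0$, depending only on $A$, such that $a/2\pm b\in\interior C$ whenever $|b|\le\rho$. The broken line through $0$, $a/2+b$ and $a$ is admissible after reparametrization, and its value of $J$ is $\omega(b,a)$. Since $A$ is compact and misses $\ker\omega$, there is $j_0>0$, depending only on $A$, with
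\begin{equation}\label{eq:Jneg}
J(\sigma)\le-j_0T.
\end{equation}

We next derive the maximum principle. Admissible curves form a convex set. The derivative of $J$ at $\sigma$ towards an admissible curve $\tau$ is $2\int_0^1\omega(\sigma,\dot\tau-u)\,\df t$, and it is nonnegative. Hence $u$ attains the minimum, for $b=a$, in
\[
f(b):=\min\Big\{\int_0^1\omega(\sigma,v)\,\df t:\ v:[0,1]\to T\Phi\text{ measurable},\ \int_0^1v\,\df t=b\Big\}.
\]
The function $f$ is convex on $T\Phi$, and $a$ is a relative interior point. So $f$ has a subgradient $q\in(\R^n)^*$ at $a$. Set $q_t:=q-\omega(\sigma(t),\cdot)$. Then $u$ maximizes $\int_0^1 q_t(v(t))\,\df t$ among all $v$ with values in $T\Phi$, that is,
\begin{equation}\label{eq:PMP}
q_t(u(t))=H(t):=\max_{T\Phi}q_t\qquad\text{for a.e. }t.
\end{equation}
The function $H$ is Lipschitz. For almost every $t$, the nonnegative function $s\mapsto H(s)-q_s(u(t))$ vanishes and is differentiable at $s=t$. Thus $H'(t)=-\omega(u(t),u(t))=0$, and $H\equiv T\max_\Phi q$. Integrating \eqref{eq:PMP} gives $T\max_\Phi q=q(a)-J(\sigma)$. Since $a/T\in\Phi$, inequality \eqref{eq:Jneg} implies
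\begin{equation}\label{eq:osc}
\osc_\Phi q:=\max_\Phi q-\min_\Phi q\ge j_0.
\end{equation}

We conclude with a face stability argument, as in \cite{LNP25}. There is $L$, depending only on $A$, such that $|q_t-q|\le Lt$ on $\Phi$. By \eqref{eq:PMP}, for almost every $t\le t_0$ the vector $u(t)/T$ is a convex combination of elements of
\[
\mathcal V:=\{v\text{ vertex of }\Phi:\ q(v)\ge\textstyle\max_\Phi q-2Lt_0\}.
\]
If $n$ vertices of $\Phi$ form a basis of $\R^n$, then every point of $\Phi$ is an affine combination of them with bounded coefficients. So there is $\Lambda$, depending only on $\Phi$, such that $\osc_\Phi q\le2\Lambda Lt_0$ whenever $\mathcal V$ spans $\R^n$. Choose $t_0$ with $2\Lambda Lt_0<j_0$. By \eqref{eq:osc}, the set $\mathcal V$ spans a proper subspace, and this subspace contains $\sigma([0,t_0])$.
\end{proof}

\subsection{Closedness of the facet forms}

\begin{proposition}\label{prop:closed}
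Let $o$ be a regular point of a polyhedral sub-Finsler manifold with $\Delta=TM$. If a reference measure $\m$ satisfies $\ND(c)$ near $o$, then $\df p=0$ at $o$ for every facet form $p$.
\end{proposition}

\begin{proof}
Work in a chart with $o=0$. Suppose that $p=p_\Phi$ has $\omega:=\df p|_0\neq0$. We use the notation of the previous subsection, with $p_0:=p|_0$ and with $\Phi$ the facet at $0$. Fix an open ball $O$ whose closure lies in $\interior C\setminus\ker\omega$. Let $t_0$ be given by Lemma~\ref{lem:facet} for $\bar O$, and fix $k\ge1$ with $2^{-k}\le t_0$.

Near $0$, the distance $d$ is comparable to the Euclidean one. So \eqref{eq:doubling} provides $\eps_j\to0$ such that the measures $\nu_j(E):=\m(\eps_jE)/\m(\bar B(o,\eps_j))$ converge weakly to a nonzero Radon measure $\nu$ on $\R^n$.

Fix $x\in\R^n$. Let $a_j\in\bar O$, and let $\gamma_j=\eps_j(x+\sigma_j)$ be a geodesic on $[0,1]$ from $\eps_jx$ to $\eps_j(x+a_j)$. The curves $\sigma_j$ have bounded Lipschitz constants. Consider any subsequence along which $a_j\to a$ and $\sigma_j\to\sigma$ uniformly. We claim that $\sigma$ is optimal for $a$.

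By continuity of the norm, the speed of $\gamma_j$ divided by $\eps_j$ tends to $\|a\|_0=p_0(a)$. Hence $\|\dot\sigma\|_0\le p_0(a)$ almost everywhere. Since $\int_0^1p_0(\dot\sigma)\,\df t=p_0(a)$, the curve $\sigma$ is admissible.

Expand $p|_y=p_0+B(y,\cdot)+O(|y|^2)$ with $B$ bilinear, so that $\omega(v,w)=B(v,w)-B(w,v)$. For curves $\tau$ from $0$ to $b$ with a given Lipschitz bound,
\begin{equation}\label{eq:expansion}
\int_{\eps(x+\tau)}p=\eps p_0(b)+\eps^2\Big(B(x,b)+\tfrac12B(b,b)+\tfrac12J(\tau)\Big)+O(\eps^3).
\end{equation}
Let $\tau$ be admissible for $a$, let $\delta\in(0,1)$, and set
\[
\tau_j(t):=(1-\delta)\tau(t)+t\,(a_j-(1-\delta)a).
\]
This curve ends at $a_j$. For large $j$, its velocity $(1-\delta)\dot\tau+\delta a+(a_j-a)$ lies in a fixed compact subset of $\interior C$. On that set, $p$ is the largest facet form at all points near $0$. So the length of $\eps_j(x+\tau_j)$ equals the integral of $p$ along it, and
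\[
\int_{\gamma_j}p\ \le\ \operatorname{length}(\gamma_j)\ \le\ \int_{\eps_j(x+\tau_j)}p.
\]
By \eqref{eq:expansion}, we get $J(\sigma_j)\le J(\tau_j)+O(\eps_j)$. Letting $j\to\infty$ and then $\delta\to0$ gives $J(\sigma)\le J(\tau)$. The claim is proved.

By the claim and Lemma~\ref{lem:facet}, all limit points of the uniformly bounded sets $\eps_j^{-1}Z_{2^{-k}}(\eps_jx,\eps_j(x+\bar O))$ lie in $x+\mathcal N$. Inequality \eqref{eq:iterate} and Lemma~\ref{lem:limit} now give
\[
\nu(x+\mathcal N)\ge c^k\,\nu(x+O)\qquad\text{for every }x\in\R^n.
\]
Since $\mathcal N$ is Lebesgue null, Fubini's theorem shows that the left side vanishes for almost every $x$. The corresponding open sets $x+O$ cover $\R^n$. Hence $\nu=0$, a contradiction.
\end{proof}

\subsection{The characterization}\label{sec:proof-main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (iii) implies (i).

Assume (i). Then $\ND(c)$ holds on an open set of regular points containing $o$. Suppose that $\Delta\neq TM$. Since $\Delta$ is bracket-generating and $o$ is equiregular, the Levi form at $o$ is nonzero. The vertices of the polytope $P_o$ span $\Delta_o$, so one of them satisfies $\mathcal L_o(Y,\cdot)\neq0$. This contradicts Theorem~\ref{thm:vertex}. Thus $\Delta=TM$, and Proposition~\ref{prop:closed}, applied at every point near $o$, gives (ii).

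Assume (ii), and let $\m$ be a smooth positive measure. In a chart around $o$, write $p_\Phi=\df u_\Phi$. For each nonempty proper face $\Psi$, let $B_\Psi$ be the average of the fields $X_i$ that lie in $\Psi$. It is a smooth vector field with values in the relative interior of $\Psi$. For each complete flag of faces $\Psi_0\subset\dots\subset\Psi_{n-1}$, the vectors $B_{\Psi_i}(x)$ form a basis of $T_xM$. The simplicial cones that these bases generate form the barycentric subdivision of $T_xM$.

For a small vector $v=\sum_is_iB_{\Psi_i}(x)$ with $s_i\ge0$, let $E_x(v)$ be the image of $x$ under the time-one flow of $\sum_is_iB_{\Psi_i}$. If $v$ lies in several cones, the nonzero terms of the sum are the same in all of them. So $E_x$ is well defined and continuous.

The curve $t\mapsto E_x(tv)$ has constant speed $\sum_is_i$, and $u_{\Psi_{n-1}}$ increases along it at the same rate. Since $\df u_{\Psi_{n-1}}\le\|\cdot\|$, no curve in the chart with the same endpoints is shorter. For $x$ near $o$ and $v$ small, curves that leave the chart are longer. Hence $t\mapsto E_x(tv)$ is a geodesic.

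On each cone, $E_x$ is the restriction of a smooth map whose differential at $0$ is the identity, with $C^2$ bounds that are uniform in $x$ near $o$. So, for small $\rho$, the map $v\mapsto E_x(v)-v$ is $\frac12$-Lipschitz on $\{|v|\le\rho\}$. Thus $E_x$ is bi-Lipschitz on this ball, and its image contains the Euclidean ball of radius $\rho/2$ around $x$. Moreover, the density $D_x$ of the pullback of $\m$ under $E_x$ satisfies, inside each cone,
\[
|\log D_x(tv)-\log D_x(v)|\le C_0\rho\,(1-t),\qquad t\in(0,1],
\]
with $C_0$ independent of $x$ and $\rho$. Therefore the injective map $h_t:E_x(v)\mapsto E_x(tv)$ has Jacobian, with respect to $\m$, at least
\[
t^ne^{-C_0\rho(1-t)}\ge t^{n+C_0\rho}.
\]
Given $N>n$, choose $\rho$ with $C_0\rho\le N-n$. Let $U$ be the Euclidean ball of radius $\rho/4$ around $o$. For $x\in U$ and $A\subseteq U$, we get $t^N(h_t)_\#(\m|_A)\le\m$. This is \eqref{eq:MCP} with $K=0$ for the geodesics $t\mapsto h_t(y)$, $y\in A$. So (iii) holds.
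\end{proof}

\subsection{Consequences}\label{sec:corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:Lie}]
All points of $G$ are regular. If $G$ satisfies $\MCP(K,N)$, then Theorem~\ref{thm:main} shows that the metric is Finsler and the facet forms are closed. These forms are left-invariant, so they vanish on $[\g,\g]$. They also span $\g^*$. Hence $G$ is abelian. The same conclusion holds under $\CDc(K,N)$, which implies $\MCP(K,N)$ by \cite{Ra12}.

Conversely, let $G=\R^n/\Gamma$ with $\Gamma$ discrete, and let $N\ge n$. For a smooth strongly convex norm, $G$ with its Haar measure is a Finsler manifold with zero weighted Ricci curvature, and it satisfies $\CDc(0,N)$ by \cite{Oh09}. Every norm is a limit of such norms, and $\CDc(0,N)$ is stable under pointed measured Gromov--Hausdorff convergence \cite[Chapter~29]{Vi09}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:torus}]
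By Theorem~\ref{thm:main}, we have $\Delta=TM$ and the facet forms are closed. Pass to a connected finite cover on which the faces of the unit ball are globally labelled. Fix a complete flag $\Psi_0\subset\dots\subset\Psi_{n-1}$, and let $\Psi_n$ be the whole ball. For $j=1,\dots,n$, choose a facet that contains $\Psi_{j-1}$ but not $\Psi_j$, and let $p_j$ be its form.

At any point, let $v_i$ be in the relative interior of $\Psi_i$. Then $p_j(v_0-v_i)$ is zero for $i<j$ and positive for $i=j$. So $p_1,\dots,p_n$ is a global coframe of closed forms. The dual vector fields commute, and they define a transitive, locally free action of $\R^n$. Since the cover is compact, it is a torus.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:generic}]
Let $\mathcal F_k$ be the set of norms for which $\vol$ satisfies $\ND(1/k)$ on $G$. A Carnot group is its own tangent. So Proposition~\ref{prop:tangent} shows that the set in the statement is contained in $\bigcup_k\mathcal F_k$. When norms converge, the distances converge with bi-Lipschitz constants tending to $1$. Hence each $\mathcal F_k$ is closed, by Lemma~\ref{lem:limit}. Every polyhedral norm has a non-central vertex, so the proof of Theorem~\ref{thm:vertex} shows that it does not belong to $\mathcal F_k$. Polyhedral norms are dense, and therefore $\mathcal F_k$ is nowhere dense.
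\end{proof}

\subsection{Example: closed facet forms without flatness}
Condition (ii) of Theorem~\ref{thm:main} does not force the norm to be constant in suitable coordinates. Let $\chi\neq0$ be a smooth compactly supported function on $\R^2$ with small gradient. Set $f(x,y):=x+y+\chi(x,y)$, and consider the norm
\[
\max\{|\df x|,|\df y|,|\df f|\}.
\]
Its unit ball is a hexagon with smoothly varying vertices, and its facet forms are exact. So, for every $N>2$, the property $\MCP(0,N)$ holds near every point for the Lebesgue measure. If the norm were constant in some connected chart, then $\df f$ would be a linear combination of $\df x$ and $\df y$ with constant coefficients there. This fails near every point where the Hessian of $\chi$ is nonzero.

\end{document}
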